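\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dL}{\dim_{\mathrm{L}}}
\newcommand{\dML}{\dim_{\mathrm{ML}}}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\newcommand{\dA}{\dim_{\mathrm{A}}}
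\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\allowdisplaybreaks

\title{Homogeneous subsets and the lower dimension\\ of generic self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the homogeneity of self-affine sets whose translations are chosen at random, as in Falconer's theorem. For every completely reducible family of matrices with norms less than $1/2$, we prove that the attractor almost surely contains Ahlfors regular sets of every dimension below its Hausdorff dimension. The attractor itself behaves differently. For dominated matrices its lower dimension is almost surely the minimum of $1$ and the affinity dimension, while for an open set of matrices it is not almost surely constant. This answers the lower dimension half of a question of Fraser. The results allow overlaps and hold in every ambient dimension.
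\end{abstract}

\section{Introduction}

Falconer's theorem gives the Hausdorff and box dimensions of almost every self-affine set with prescribed linear parts. It does not say whether this dimension is spread evenly over locations and scales, and that is the subject of this paper. After computing the Assouad and lower dimensions of self-affine carpets, Fraser \cite[Question 4.3]{fraser} asked what happens in Falconer's generic setting: are the two dimensions almost surely equal and, failing that, are they almost surely constant? We show that the lower dimension can be much smaller than the Hausdorff dimension and need not be almost surely constant. Our main result is that this defect disappears on passing to subsets: a generic self-affine set contains perfectly homogeneous sets of almost its full dimension. The results are stated in Section \ref{results}, the examples are built in Section \ref{examples}, and Section \ref{questions} lists what remains open. The other proofs occupy Sections \ref{prelim}--\ref{prooflower}.

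The homogeneous subsets are not attractors of subsystems. We build them one scale at a time, steering the construction with a Lyapunov function which anticipates all future scales at which the branching might fail.

\subsection{Lower dimension and regular subsets}

Let $N_r(E)$ be the least number of balls of radius $r$ needed to cover a bounded set $E\subset\R^d$. The \emph{lower dimension} $\dL F$ of a bounded set $F$, which goes back to Larman \cite{larman}, is the supremum of those $t$ for which there is $c>0$ with
\[
N_r\big(B(x,R)\cap F\big)\ \geq\ c\,(R/r)^t\qquad (x\in F,\ 0<r<R\leq 1).
\]
The \emph{Assouad dimension} $\dA F$ is the infimum of those $t$ for which the reverse inequality holds with some constant. One sparse place is enough to make $\dL F$ small, and for this reason Fraser and Yu \cite{fy1} introduced the \emph{modified lower dimension} $\dML F=\sup\{\dL E:\emptyset\neq E\subseteq F\}$. For compact $F$,
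\[
\dL F\ \leq\ \dML F\ \leq\ \dH F\ \leq\ \dA F .
\]
A compact set $E$ is \emph{Ahlfors $t$-regular} if it carries a measure $\nu$ with $\nu(B(x,r))$ uniformly comparable to $r^t$ for $x\in E$ and $0<r\leq1$. All four dimensions of such a set equal $t$. A set of large Hausdorff dimension need not contain any regular set of positive dimension, since regularity demands branching at \emph{every} scale. Subsets of large lower dimension are what is needed to estimate dimensions by Schmidt's game, see \cite{dfsu}.

\subsection{Generic self-affine sets}

Throughout, $d\geq2$, $\I$ is a finite set with at least two elements, and $\A=(A_i)_{i\in\I}$ is a tuple of invertible real $d\times d$ matrices with
\[
\max_{i\in\I}\|A_i\|<1/2 .
\]
For $a=(a_i)\in(\R^d)^\I$ put $S_i(x)=A_ix+a_i$, and let $F_a$ be the non-empty compact set with $F_a=\bigcup_iS_i(F_a)$. `Almost every $a$' refers to Lebesgue measure. For a word $w=i_1\cdots i_n$ write $|w|=n$, $A_w=A_{i_1}\cdots A_{i_n}$ and $S_w=S_{i_1}\circ\cdots\circ S_{i_n}$. Let $\alpha_1\geq\alpha_2\geq\cdots$ denote singular values, and put $\phi^t=\alpha_1\cdots\alpha_j\alpha_{j+1}^{t-j}$ for $0\leq t<d$, where $j=\lfloor t\rfloor$. The \emph{affinity dimension}, truncated at $d$, is
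\[
s=\sup\Big\{t\in[0,d):\sum_w\phi^t(A_w)=\infty\Big\}.
\]
Falconer \cite{falconer} and Solomyak \cite{solomyak} proved that the Hausdorff and box dimensions of $F_a$ equal $s$ for almost every $a$. The value $s$ is now also known for specific sets under separation and irreducibility assumptions \cite{bhr,lpz}.

We call $\A$ \emph{irreducible} if it preserves no non-trivial proper subspace, \emph{strongly irreducible} if it preserves no finite union of such subspaces, and \emph{completely reducible} if $\R^d$ is a direct sum of invariant subspaces on which it is irreducible. It is \emph{proximal} if some $A_w$ has a unique eigenvalue of largest modulus, counted with multiplicity. It is \emph{$k$-dominated} if $\alpha_{k+1}(A_w)/\alpha_k(A_w)$ tends to zero exponentially in $|w|$, uniformly in $w$, and \emph{dominated} means $1$-dominated. Tuples of matrices with positive entries are dominated.

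Much less is known about local structure. The lower dimension has been computed for carpets and sponges with a grid structure \cite{fraser,fh,dfsu}. Subsets with large lower dimension were found in Bedford--McMullen carpets by Fraser and Yu \cite{fy2}, and in more general sponges by Das, Fishman, Simmons and Urba\'nski \cite{dfsu}. These constructions use the grid to select a subsystem with uniform fibres. Away from carpets, B\'ar\'any, K\"aenm\"aki and Yu \cite{bky} studied planar sets satisfying the \emph{strong separation condition}, which says that the sets $S_i(F_a)$ are disjoint. Among other things they showed that, for dominated irreducible systems of this kind, the lower dimension is $1$ whenever the Hausdorff dimension exceeds $1$. For the Assouad dimension in the plane see \cite{bky,ar}. Fraser and Orponen \cite[Section 2.4]{fo} showed that the Assouad dimension need not be almost surely constant in Falconer's setting.

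\section{Results} \label{results}

We first consider subsets of $F_a$, and then $F_a$ itself.

\subsection{Regular subsets of generic self-affine sets}

Our main theorem strengthens Falconer's theorem from the Hausdorff dimension to the modified lower dimension.

\begin{thm}[regular subsets] \label{main}
Suppose that $\A$ is completely reducible. For almost every $a$, the set $F_a$ contains an Ahlfors $t$-regular set for every $t\in(0,s)$. In particular,
\[
\dML F_a\ =\ \dH F_a\ =\ s .
\]
\end{thm}

The proof is in Section \ref{proofmain}. The hypothesis covers all irreducible tuples and all diagonal tuples, and it fails only inside a proper algebraic subvariety of the space of tuples. No separation is assumed, either for $F_a$ or for its projections.

\subsection{The lower dimension of generic self-affine sets}

\begin{thm}[lower dimension] \label{lower}
\hfill
\begin{itemize}
\item[(1)] If $\A$ is dominated, then $\dL F_a=\min\{1,s\}$ for almost every $a$.
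\item[(2)] If $\A$ is proximal and strongly irreducible and $s<d$, then $\dL F_a\geq\min\{1,s\}$ for almost every $a$. In particular, if $s\leq1$ then $\dL F_a=s$ almost surely.
\end{itemize}
\end{thm}

The proof is in Section \ref{prooflower}. Part (1) holds however heavy the overlaps are, even when $F_a$ has positive volume. It shows that, for the open set of dominated tuples with $s>1$, almost surely
\[
1\ =\ \dL F_a\ <\ \dH F_a\ \leq\ \dA F_a .
\]
So the first of Fraser's two questions has a negative answer. One might now expect $\min\{1,s\}$ to be the lower dimension for all sufficiently generic matrices. This is false, and the second question has a negative answer too.

\begin{thm}[failure of constancy] \label{nonconstant}
Let $2\leq k\leq d$. There are a finite set $\I$, a non-empty open set $\mathcal A$ of tuples with norms less than $1/2$, and non-empty open sets $U_1,U_2\subset(\R^d)^\I$ such that, for every $\A\in\mathcal A$,
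\[
\dL F_a\geq k\quad(a\in U_1)\qquad\text{and}\qquad \dL F_a\leq1\quad(a\in U_2).
\]
If $k<d$, then in addition $s<k+1$ and all these systems satisfy the strong separation condition.
\end{thm}

In particular, the planar phenomenon found in \cite{bky} fails in $\R^3$ for an open set of strongly separated systems once domination is dropped.

\section{Examples} \label{examples}

The two examples in this section have the same linear parts, and together they prove Theorem \ref{nonconstant}.

\subsection{Self-affine sets with no thin parts}

The idea is to surround a solid ball by flat ellipsoids tangent to its boundary, so that the sharp tips of all cylinders are hidden. The robust covering used below is a blender in the sense of Bonatti and D\'iaz \cite{bd}.

\emph{A system in $\R^k$.} Put $\beta=10^{-3}$ and $\Theta=5/\beta$, and fix an integer $K$ with $4^{K-2}\geq\Theta$. For a unit vector $\nu\in\R^k$ define the \emph{boundary map}
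\[
g_\nu(x)=(1-\beta)\nu+\beta\langle x,\nu\rangle\nu+16\beta\big(x-\langle x,\nu\rangle\nu\big).
\]
For $|x|\leq1$ and $u=\langle x,\nu\rangle$ we have
\begin{equation} \label{tangent}
|g_\nu(x)|^2\leq\big(1-\beta(1-u)\big)^2+256\beta^2(1-u^2)\leq1-\beta(1-u).
\end{equation}
The \emph{interior maps} are $x\mapsto B_0x+b$, where $|b|\leq1-\beta$ and $B_0=\operatorname{diag}(\beta/2,\beta/4,\dots,\beta/4)$. All these maps send the unit ball into itself.

For $p\neq0$ let $\C(p)$ be the cone of vectors making an angle at most $\pi/4$ with $-p$. If $p=p'=\nu$ and $M$ is the inverse of the linear part of $g_\nu$, then, with room to spare,
\begin{equation} \label{cones}
M\C(p)\subseteq\C(p'),\qquad |Mv|\geq\frac{|v|}{2\beta}\ \text{ if }v\in\C(p),\qquad |Mv|\leq\frac{|v|}{8\beta}\ \text{ if }Mv\notin\pm\C(p').
\end{equation}
Hence there is $\zeta\in(0,1/20)$, independent of $\nu$, such that (\ref{cones}) survives moving $p$, $p'$ and $M$ by at most $\zeta$. By (\ref{tangent}) we can fix $\varrho\in(0,1/(8\Theta))$ with the following property.
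\begin{itemize}
\item[($*$)] If $g$ is one of our maps, $|p|\geq1-2\varrho$, $|p'|\leq1+\varrho$ and $|g(p')-p|\leq\varrho$, then $g$ is a boundary map $g_\nu$, and both $p$ and $p'$ are within $\zeta$ of $\nu$.
\end{itemize}
Let $O$ be the closed ball $B(0,1-\varrho)$. A point of $O$ with norm at most $1-\beta$ is the image of $0$ under an interior map. Any other point of $O$ is $g_\nu(u\nu)$ for some $\nu$ and some $0<u\leq1-\varrho/\beta$. So there are finitely many of our maps, $\{g_i\}_{i\in\I}$, such that the images of the interior of $O$ cover $O$. One of them, say $g_0$, is an interior map.

\emph{A system in $\R^d$.} Write $\R^d=\R^k\times\R^{d-k}$ and set
\[
S_i(x,z)=\big(g_i(x),\eta z+c_i\big),
\]
where the $c_i$ are distinct, $|c_i|\leq1/4$, and $\eta>0$ is small. If $k=d$ the second coordinate is absent. Call $\{(p+\Gamma z,z):z\in\R^{d-k}\}$ a \emph{steep plane} with \emph{position} $p$ if $\Gamma$ is linear and $\|\Gamma\|\leq\delta$. If we choose first $\delta$ and then $\eta$ small enough, the following hold for this system, and hence for all nearby systems.
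\begin{itemize}
\item[(a)] Each $S_i^{-1}$ maps steep planes to steep planes. For fixed $\Gamma$ it acts on positions by an affine map which is as close as we please to $g_i^{-1}$.
\item[(b)] A steep plane which meets the attractor $F$ has $|p|\leq1+\varrho/4$.
\item[(c)] Each $A_i^{-1}$ expands vectors parallel to steep planes by at least $1/(2\eta)$, and each $A_i$ preserves the cone $\{|z|\leq|x|\}$.
\item[(d)] $(2\eta)^{1/2}\Theta^K\leq\varrho$. If $k<d$, then the strong separation condition holds and $s<k+1$.
\end{itemize}
Every steep plane with position in $O$ meets $F$. Indeed, by (a) and the covering property it has an infinite chain of successive preimages with positions in $O$.

\emph{The lower dimension is at least $k$.} Fix $q=(x,z)\in F$, a sequence $i_1i_2\cdots$ coding $q$, and $0<R<2\eta$. Let $n_0\geq2$ be minimal with $(2\eta)^{n_0}\leq R$, and put $n_1=Kn_0$. For $v\in\R^k$ with $|v|\leq R$, the preimage of the plane $\{x+v\}\times\R^{d-k}$ under $S_{i_1\cdots i_n}$ is steep. Its position is $p_n+v_n$, where $p_n$ is the position for $v=0$ and $v_n=M_n\cdots M_1v$. Each matrix $M_j$ is close to the linear part of $g_{i_j}^{-1}$ and has singular values in $[1,\Theta]$. By (b) we have $|p_n|\leq1+\varrho/4$, and by (d) we have $|v_n|\leq\varrho$ for $n\leq n_1$.

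Say that $v$ \emph{succeeds} if $p_n+v_n\in O$ for some $n\geq n_0$. In that case $\{x+v\}\times\R^{d-k}$ contains a point $q'\in S_w(F)$, where $w=i_1\cdots i_{n_0}$. Write $q'-q=A_w(y_1+y_2)$, with $y_1\in\R^k\times\{0\}$ and $A_wy_2\in\{0\}\times\R^{d-k}$. Then $y_2$ is bounded, and (c) gives $|A_wy_1|\leq2R$ and $|A_wy_2|\leq R|y_2|$. Thus $|q'-q|\leq CR$, with $C$ independent of $q$ and $R$. We claim that a fixed proportion of the vectors in $B(0,R)$ succeed. The projection of $F\cap B(q,CR)$ to $\R^k$ then has volume at least a constant times $R^k$, and so $\dL F\geq k$.

Call $n$ \emph{outer} if $|p_n|>1-2\varrho$. If some $n\in[n_0,n_1]$ is not outer, then every $v$ succeeds. So assume that all of these times are outer. By ($*$), at an outer time $n$ the estimates (\ref{cones}) hold for $p_n$, $p_{n+1}$ and $M_{n+1}$. The vectors $v_{n_0}$ fill at least the ball $B(0,R)$, so the vectors $v_{n_1}$ fill an ellipsoid with longest semi-axis $R'\geq(2\beta)^{n_0-n_1}R$. On the other hand, if $v_{n_1}\notin\pm\C(p_{n_1})$, then $v_n\notin\pm\C(p_n)$ for all $n\in[n_0,n_1]$, and
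\[
|v_{n_1}|\leq(8\beta)^{n_0-n_1}\Theta^{n_0}R\leq R'/4 .
\]
By symmetry, a fixed proportion of the vectors $v$ therefore satisfy $0\neq v_{n_1}\in\C(p_{n_1})$. Follow such a vector to the first time $n>n_1$ at which either $n$ is not outer or $|v_n|\geq4\varrho$. At that time $v_n\in\C(p_n)$, $|v_n|\leq4\Theta\varrho\leq1/2$ and $|p_n|\geq1-\zeta$, so
\[
|p_n+v_n|^2\leq|p_n|^2-\sqrt2\,|p_n||v_n|+|v_n|^2\leq|p_n|^2-\tfrac45|v_n| .
\]
In both cases $p_n+v_n\in O$, which proves the claim.

\subsection{The same matrices with a cusp}

Keep the linear parts, but take $a_0=(\mathrm{Id}-A_0)e_1$, where $e_1$ is the first basis vector, and $a_i=(0,c_i)$ for $i\neq0$. If $k<d$ and $\eta$ is small, the strong separation condition holds. For this system and all nearby ones, $A_0$ has a simple eigenvalue $\lambda>0$ of strictly largest modulus. The corresponding unit eigenvector $e$ of $A_0^*$ and the fixed point $x_0$ of $S_0$ are both close to $e_1$. Consequently $\langle e,x_0-y\rangle\geq1/2$ for all $y\in S_i(F)$ with $i\neq0$, and so $|x_0-y|\geq\lambda^j/2$ for $y\in S_0^jS_i(F)$. It follows that
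\[
F\cap B(x_0,\lambda^n/2)\subseteq S_0^n(F),
\]
and the set on the right lies within $o(\lambda^n)$ of a line. Hence $\dL F\leq1$, and Theorem \ref{nonconstant} is proved.

\section{Open questions and discussion} \label{questions}

Complete reducibility is used only to find the subsystems in Lemma \ref{subsystem}. It excludes Jordan blocks, for which ratios of singular values can be unbounded without growing exponentially. Our proof also relies on random translations, whereas the Hausdorff dimension is known for every strongly separated system with Zariski dense linear parts \cite{lpz}.

\begin{ques}
Does Theorem \ref{main} hold without complete reducibility? Does its conclusion hold for every strongly separated self-affine set with Zariski dense linear parts?
\end{ques}

Theorem \ref{nonconstant} rules out a formula for the lower dimension in terms of the matrices alone. The possible values may still be very restricted.

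\begin{ques}
Suppose that $\A$ generates a Zariski dense group and $s>1$. Is $\dL F_a$ an integer for almost every $a$?
\end{ques}

We have not determined the Assouad dimension of $F_a$. It is not almost surely constant in general \cite{fo}, but the following dichotomy seems plausible.

\begin{ques}
Suppose that $\A$ is $k$-dominated for all $k$. Is $\dA F_a\in\{s,\lceil s\rceil\}$ for almost every $a$?
\end{ques}

\section{Preliminary results} \label{prelim}

We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. A \emph{subsystem} is a set $\J\subseteq\I^n$, regarded as a new alphabet. We write $\J^*$ for its finite words and measure their length in letters of $\J$. The coding map is $\Pi_a(\ii)=\lim_nS_{i_1\cdots i_n}(0)$.

\subsection{Transversality}

The first lemma is the estimate of Falconer and Solomyak, together with its Fourier form (compare \cite{ps,ff}). We write $|B|$ for Lebesgue measure in the appropriate dimension.

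\begin{lma} \label{trans}
Fix a subsystem $\J$, a ball $U\subset(\R^d)^\I$ and a smooth compactly supported function $\psi$ on $(\R^d)^\I$. Let $\ii,\jj\in\J^\N$ be distinct, with longest common prefix $w\in\J^*$. For every orthogonal projection $P$ of rank $l$, every Borel set $B\subseteq\im P$ and every $\xi\in\R^d$,
\begin{align}
\big|\{a\in U:P(\Pi_a\ii-\Pi_a\jj)\in B\}\big|&\lesssim\frac{|B|}{\alpha_1(PA_w)\cdots\alpha_l(PA_w)},\label{trans1}\\
\Big|\int\psi(a)\,e^{-i\langle\xi,\Pi_a\ii-\Pi_a\jj\rangle}\,da\Big|&\lesssim\big(1+|A_w^*\xi|\big)^{-d-3}.\label{trans2}
\end{align}
\end{lma}

\begin{proof}
We have $\Pi_a\ii-\Pi_a\jj=A_wMa$ with $M$ linear. Let $\lambda=\max\|A_i\|$. If $\J=\I$, then $Ma=a_i-a_j+\sum_pE_pa_p$ for some $i\neq j$, where $\sum_p\|E_p\|\leq2\lambda/(1-\lambda)$. One of $E_i,E_j$ has norm at most $\lambda/(1-\lambda)<1$, so $|M^*\xi|\asymp|\xi|$. For general $\J$, the map $M$ acquires a factor $A_u$ with $u$ of bounded length, and the same holds. Thus the image under $M$ of Lebesgue measure on $U$ has bounded density and bounded support, which gives (\ref{trans1}). The rapid decay of $\widehat\psi$ gives (\ref{trans2}).
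\end{proof}

\subsection{Dominated splittings} \label{splitting}

We use the characterisation of domination due to Bochi and Gourmelon \cite{bg}; see also \cite{bps}. If $\J$ is $k$-dominated, there are subspaces $E_k(\ii)$ of dimension $k$, indexed by $\ii\in\J^\N$, and subspaces $V_k(\tau)$ of dimension $d-k$, indexed by left-infinite sequences $\tau$, with the following properties. They are H\"older continuous, $E_k(\ii)$ and $V_k(\tau)$ are uniformly transverse, and
\[
A_wE_k(\ii)=E_k(w\ii),\qquad A_wV_k(\tau w)=V_k(\tau).
\]
Moreover, the singular values of $A_w$ on $E_k(\ii)$ are uniformly comparable to $\alpha_1(A_w),\dots,\alpha_k(A_w)$, and those on $V_k(\tau w)$ are uniformly comparable to $\alpha_{k+1}(A_w),\dots,\alpha_d(A_w)$. We regard every subsystem as $0$-dominated and $d$-dominated, with $V_0=\R^d$ and $V_d=\{0\}$.

Let $P^k_\tau$ be the orthogonal projection with kernel $V_k(\tau)$. It follows that
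\begin{equation} \label{quotient}
P^k_\tau A_w=P^k_\tau A_wP^k_{\tau w},\qquad\alpha_i(P^k_\tau A_w)\asymp\alpha_i(A_w)\quad(i\leq k).
\end{equation}
Decomposing $z$ along $E_k(\ii)\oplus V_k(\tau w)$ gives, for $k<d$,
\begin{equation} \label{graph}
|A_wz|\lesssim|P^k_\tau A_wz|+\alpha_{k+1}(A_w)|z| .
\end{equation}

\subsection{Uniform subsystems}

\begin{defn}
Let $t\in(0,d)$ be a non-integer and let $\eps\geq1$. A subsystem $\J$ is \emph{$(t,\eps,\chi)$-uniform} if there are integers $0\leq k<t<l\leq d$ and numbers $0<\chi_1\leq\dots\leq\chi_{k+1}=\dots=\chi_l=\chi$ such that the following hold on $\J^*$, where $r(w)=\alpha_l(A_w)$.
\begin{itemize}
\item[(S1)] $\J$ is $k$-dominated and $l$-dominated, $\alpha_{k+1}(A_w)\asymp r(w)$, and $r(uv)\asymp r(u)r(v)$.
\item[(S2)] $e^{-(\chi_i+\eps)|w|}\leq\alpha_i(A_w)\leq e^{-(\chi_i-\eps)|w|}$ for $i\leq l$.
\item[(S3)] $\big|\log\#\J-\chi_1-\dots-\chi_k-(t-k)\chi\big|\leq\eps$.
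\end{itemize}
\end{defn}

What matters is that $\eps/\chi$ can be made small. The next lemma is a variant of a theorem of Morris and Sert \cite{ms}, and its proof uses ideas of Abels, Margulis and Soifer \cite{ams} and Benoist \cite{benoist}. We give the details because we need the conformality in (S1).

\begin{lma} \label{subsystem}
Let $t>0$ be a non-integer. Suppose that either
\begin{itemize}
\item[(1)] $\A$ is completely reducible and $t<s$; or
\item[(2)] $t<1$ and there is a dominated subsystem $\J_0$ with affinity dimension greater than $t$.
\end{itemize}
Then for some $\eps$ there are $(t,\eps,\chi)$-uniform subsystems with $\chi$ arbitrarily large. In case (2) we can take $\J\subseteq\J_0^n$ for some $n$, with $k=0$ and $l=1$.
\end{lma}

\begin{proof}
Constants in this proof do not depend on the integer $n$ which appears below. We begin with case (1).

\emph{Step 1: almost multiplicative norms.} The Zariski closure $G$ of $\{A_w\}$ is a reductive group. Its Zariski identity component $G_0$ has finite index and is irreducible as a variety, and $\Gamma=\{A_w\}\cap G_0$ is Zariski dense in $G_0$; see \cite{bq}. Split each $\bigwedge^i\R^d$, $0\leq i\leq d$, into irreducible representations $\rho$ of $G_0$. Let $\overline\Gamma$ be the closure of the set of tuples $(\rho(g)/\|\rho(g)\|)_\rho$ with $g\in\Gamma$. It is closed under normalised products, provided that no component of the product vanishes.

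For $X,Y\in\overline\Gamma$, each condition $X_\rho\rho(g)Y_\rho\neq0$ defines a non-empty Zariski open subset of $G_0$. So some $g\in\Gamma$ satisfies all of them. By compactness there is a finite set $\Phi\subset\Gamma$ such that
\begin{equation} \label{connect}
\max_{f\in\Phi}\,\min_\rho\|X_\rho\rho(f)Y_\rho\|\gtrsim1\qquad(X,Y\in\overline\Gamma).
\end{equation}
Choose $T\in\overline\Gamma$ minimising $\sum_\rho\rank T_\rho$, and put $p_\rho=\rank T_\rho$. By (\ref{connect}), every $X\in\overline\Gamma$ has $\rank X_\rho\geq p_\rho$ for all $\rho$. By compactness,
\begin{equation} \label{conformal}
\alpha_{p_\rho}(X_\rho)\gtrsim1\qquad(X\in\overline\Gamma).
\end{equation}
After multiplying $T$ on the left by a suitable $f\in\Phi$, we may assume that $T_\rho^2\neq0$ for all $\rho$. Then $T_\rho^2$ has rank $p_\rho$, so $\im T_\rho$ and $\ker T_\rho$ are complementary. Let $\pi$ be the projection onto $\im T_\rho$ along $\ker T_\rho$, and put $\C^\rho_\gamma=\{v:|v-\pi v|\leq\gamma|\pi v|\}$. Let $\mathcal S$ be the semigroup of words $w$ with $A_w\in\Gamma$ and $\rho(A_w)\C^\rho_2\subseteq\C^\rho_1$ for all $\rho$.

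Let $w\in\mathcal S$, write $h=\rho(A_w)$, and let $v\in\C_1^\rho$ be a unit vector. Put $H=h^{-1}\ker T_\rho$, which meets $\C^\rho_2$ only in $0$. There is a fixed $c>0$ with $B(v,c)\subset\C_2^\rho$. For a unit vector $v'\in H$, both $hv$ and $h(v+cv')$ lie in $\C^\rho_1$, and they have the same image under $\pi$. So $|hv'|\lesssim|hv|$. Hence $h$ has norm $\lesssim|hv|$ on $H\oplus\R v$, a subspace of codimension $p_\rho-1$. By (\ref{conformal}) we get $\|h\|\lesssim|hv|$. Since $hv\in\C_1^\rho$, it follows that the functions $n_\rho(w)=\log\|\rho(A_w)\|$ satisfy
\[
|n_\rho(uv)-n_\rho(u)-n_\rho(v)|\leq D\qquad(u,v\in\mathcal S)
\]
for some constant $D\geq 1$.

Every word can be moved into $\mathcal S$ by adding a prefix and a suffix from a fixed finite set. Indeed, a bounded suffix brings its matrix to some $g\in\Gamma$. By (\ref{connect}), used twice, there are $f,f'\in\Phi$ with $\|T_\rho\rho(fgf')T_\rho\|\gtrsim\|\rho(g)\|$ for all $\rho$. After normalisation these operators satisfy (\ref{conformal}), and they have the same image and kernel as $T_\rho$. So if $g_0\in\Gamma$ is a fixed element whose normalisation is close enough to $T$, then $g_0fgf'g_0$ has the required cone property.

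\emph{Step 2: gaps.} Consider the finitely many functions $q=2n_\rho-n_{\rho'}-n_{\rho''}$, which include the differences $n_\rho-n_{\rho'}$. They are additive on $\mathcal S$ up to an error $4D$. Let $q_1,\dots,q_b$ be those which are unbounded on $\mathcal S$, and choose $y_i\in\mathcal S$ with $|q_i(y_i)|>4D$. Then $q_i(y_i^j)=\theta_ij+O(1)$ with $\theta_i\neq0$. Given $u\in\mathcal S$, consider the words $u'=uy_1^{j_1}\cdots y_b^{j_b}$ with $1\leq j_i\leq M$. The proportion of them with $|q_i(u')|\leq8D$ is $O(1/M)$. So for a fixed large $M$, one of these words has $|q_i(u')|>8D$ for all $i$.

We have now assigned to each $w\in\I^n$ a word $w'\in\mathcal S$ with $|q_i(w')|>8D$ for all $i$, by adding a bounded prefix and suffix. Classify the words $w'$ according to that prefix and suffix, the signs of the $q_i(w')$, and the integer parts of the $n_\rho(w')$. There are polynomially many classes. Since $t<s$, the sum $\sum_{w\in\I^n}\phi^t(A_w)$ grows exponentially \cite{falconer}. So for large $n$ some class $\J$ contains a word $j$ with $\#\J\geq1/\phi^t(A_j)$. Discard other words until $\#\J=\lceil1/\phi^t(A_j)\rceil$.

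On $\J^*$, each $q_i$ has constant sign and $|q_i(w)|\geq4D|w|$, while the other functions $q$ are bounded. In particular, among the components of $\bigwedge^i\R^d$ there is one, $\rho_i$, for which $n_{\rho_i}$ is largest throughout $\J^*$, up to a constant. Thus $\log(\alpha_1\cdots\alpha_i)(A_w)=n_{\rho_i}(w)+O(1)$ on $\J^*$. It follows that each $\log\alpha_i(A_w)$ is additive up to a constant, and is the same for all letters of $\J$ up to a constant. Also, $\log(\alpha_i/\alpha_{i+1})(A_w)$ differs by a constant from one of the functions $q$. So for each $i$, either this ratio is bounded or $\J$ is $i$-dominated.

Let $k<t<l$ be the dominated indices closest to $t$. Put $\chi_i=-\log\alpha_i(A_j)$ for $i\leq k$, and $\chi=-\log\alpha_l(A_j)$. Then (S1)--(S3) hold with $\eps$ independent of $n$, and $\chi\geq n\log2$.

In case (2), Section \ref{splitting} gives $\|A_{uv}\|\asymp\|A_u\|\|A_v\|$ on $\J_0^*$. Classify the words of $\J_0^n$ by the integer part of $\log\|A_w\|$, and choose $\J$ as above.
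\end{proof}

\section{Proofs concerning regular subsets} \label{proofmain}

The whole section is devoted to the following statement. Its last sentence will be needed in Section \ref{prooflower}.

\begin{prop} \label{key}
Let $\J$ be $(t,\eps,\chi)$-uniform with $\min\{t-k,l-t\}\chi>(d+3)\eps$. For almost every $a$, and every $t_0>0$ with
\begin{equation} \label{t0}
t_0(\chi+\eps)<t\chi-(4d+5)\eps,
\end{equation}
the set $F_a$ contains an Ahlfors $t_0$-regular set $E$. If $k=0$ and $l=1$, there is $\ii\in\J^\N$ such that $E$ can be chosen with all its chords within any prescribed angle of the line $E_1(\ii)$.
\end{prop}

Theorem \ref{main} follows by applying this to countably many of the subsystems from Lemma \ref{subsystem}, with $t\to s$ and $\eps/\chi\to0$.

Here is the plan. At scale $r(w)$ the cylinder $S_w(F_a)$ is long in $k$ `horizontal' directions. We locate a point by giving $w$ and a horizontal cube of side $r(w)$. Most steps to the next scale offer about the right number of choices, but we need \emph{every} step to do so. A bad step may be decided long before it occurs, because the horizontal position already contains information about letters far beyond $w$. We show that this information decays exponentially, and use the decay to avoid all bad steps.

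\subsection{The projected densities}

Fix a ball $U$ of translations. Constants may depend on $\J$, on $U$ and, once it has been fixed, on $a$. They do not depend on words, on $\tau$, or on the integer $L$ introduced below. Write $N=\#\J$ and $\Lambda=\chi_1+\dots+\chi_k$.

Let $\mu$ be the uniform Bernoulli measure on $\J^\Z$ and let $\sigma$ be the left shift. A point $\omega$ has a past $\tau=\cdots\omega_{-1}\omega_0$ and a future $\omega^+=\omega_1\omega_2\cdots$. Put
\[
P_\tau=P^k_\tau,\qquad H_\tau=\im P_\tau,\qquad X(\omega)=P_\tau\Pi_a(\omega^+).
\]
Let $\G$ be the $\sigma$-algebra generated by $\tau$ and $X$. By (\ref{quotient}), the $\sigma$-algebra $\G_n=\sigma^{-n}\G$ is generated by $\tau$, $\omega_1,\dots,\omega_n$ and $X$. In particular $\G_n$ increases with $n$. If $k=0$, then $H_\tau$ is a point, to which we give unit mass, and all the estimates for densities below are trivial.

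For a bounded function $\varphi$ of the future, let $\rho^\varphi_\tau$ be the image of $\varphi\,d\mu$ under $P_\tau\Pi_a$. This is a signed measure on a bounded part of $H_\tau$. Write $\rho_\tau$ when $\varphi=1$. For a small $\gamma\in(0,1)$, put
\[
D_\tau(\varphi)^2=\int_{H_\tau}|\widehat{\rho^\varphi_\tau}(\xi)|^2(1+|\xi|)^{2\gamma}\,d\xi,\qquad D(\varphi)^2=\int D_\tau(\varphi)^2\,d\mu .
\]
Expand the square as a double integral over pairs of futures, and group the pairs by their common prefix. By (\ref{trans2}), (\ref{quotient}) and (S2),
\[
\int_UD_\tau(\varphi)^2\,da\lesssim\|\varphi\|_\infty^2\sum_{w\in\J^*}N^{-2|w|}\,\frac{\alpha_k(A_w)^{-2\gamma}}{(\alpha_1\cdots\alpha_k)(A_w)}\lesssim\|\varphi\|_\infty^2 .
\]
The series converges for small $\gamma$ because $\log N>\Lambda+d\eps$.

For a non-empty word $u$, let $[u]$ be the set of $\omega$ whose future begins with $u$, and put
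\[
\varphi_{u,n}=\big(1_{[u]}-N^{-|u|}\big)\circ\sigma^n\qquad(n\geq0).
\]
Since $\sum_{u,n}(n+1)^{-2}N^{-2|u|}<\infty$, almost every $a\in U$ satisfies
\begin{equation} \label{typical1}
D(1)<\infty\qquad\text{and}\qquad D(\varphi_{u,n})\lesssim(n+1)N^{|u|}\quad\text{for all }u,n .
\end{equation}
For such $a$ the measures $\rho^\varphi_\tau$ have densities for almost all $\tau$. We denote the densities by the same symbols, so that
\[
\E(\varphi\,|\,\G)=\rho^\varphi_\tau(X)/\rho_\tau(X).
\]

We need one more property of $a$. For $L\geq1$, let $m_L(\omega)$ be the number of words $v\in\J^L$ with
\[
\dist\big(P^l_\tau\Pi_a(\omega^+),\,P^l_\tau S_v(F_a)\big)\leq e^{-\chi L}.
\]
Define $m'_L(\omega)$ in the same way with $2e^{-\chi L}$. Put $\Lambda'=\chi_1+\dots+\chi_l$, so that $\log N\leq\Lambda'$. Suppose that $v$ agrees with $\omega^+$ in exactly $i<L$ initial places, and fix a sequence $\jj$ beginning with $v$. If $v$ is counted by $m_L'$, then $P^l_\tau(\Pi_a\omega^+-\Pi_a\jj)$ lies in a box which does not depend on $a\in U$ and has volume $\lesssim e^{-(\Lambda'-d\eps)L}$. By (\ref{trans1}), this happens for a set of $a$ of measure $\lesssim e^{-\Lambda'(L-i)+2d\eps L}$. There are at most $N^{L-i}$ such words, so $\int_Um'_L(\omega)\,da\lesssim Le^{2d\eps L}$. Hence almost every $a\in U$ satisfies
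\begin{equation} \label{typical2}
\int m'_L\,d\mu\lesssim e^{(2d+1)\eps L}\qquad\text{for all }L .
\end{equation}
From now on we fix $a$ satisfying (\ref{typical1}) and (\ref{typical2}).

\subsection{Loss of memory}

For $j\geq1$, let $\B_j$ be the $\sigma$-algebra generated by $\omega_{-j+1},\dots,\omega_j$. For $f\in L^1(\mu)$, let $e_j(f)$ be the $L^1$ distance from $f$ to the $\B_j$-measurable functions, and put $e_0(f)=\|f\|_1$. Define
\[
[f]_\kappa=\sup_{j\geq0}e^{\kappa j}e_j(f).
\]
This quantity is countably subadditive, and replacing $f$ by $|f|$ does not increase it. Since $e_j(f)\leq\|f\|_1$,
\begin{equation} \label{interp}
[f]_{\vartheta\kappa}\leq\|f\|_1^{1-\vartheta}[f]_\kappa^\vartheta\qquad(0<\vartheta<1).
\end{equation}

\begin{lma} \label{mixing}
There are $\kappa_0>0$ and $C$ such that, for all $0<\kappa\leq\kappa_0$ and all $u$ and $n$,
\[
\big[\E(\varphi_{u,n}\,|\,\G)\big]_\kappa\leq C^{|u|}e^{-\kappa n}.
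\]
\end{lma}

\begin{proof}
Write $\varphi=\varphi_{u,n}$ and $f=\E(\varphi\,|\,\G)$. The function $\varphi$ has mean zero on every cylinder of length $n$, and the images of these cylinders have diameter $\lesssim2^{-n}$. So $|\widehat{\rho^\varphi_\tau}(\xi)|\lesssim2^{-n}|\xi|$. Splitting the frequencies at $R=2^{n/(2d+2)}$ gives
\[
\|\rho^\varphi_\tau\|_1\lesssim\|\rho^\varphi_\tau\|_2\lesssim2^{-n}R^{d+1}+R^{-\gamma}D_\tau(\varphi).
\]
Integrating over $\tau$ and using (\ref{typical1}), we find $c_1>0$ with
\begin{equation} \label{small}
\|f\|_1\lesssim(n+1)N^{|u|}e^{-c_1n}.
\end{equation}

Let $g\geq0$ be a smooth radial function, supported in the unit ball of $\R^d$, whose integral over each $k$-dimensional subspace is $1$. For $0<\delta\leq1$ put $g_\delta(y)=\delta^{-k}g(y/\delta)$ and
\[
q_\tau=\frac{\rho^\varphi_\tau*g_\delta}{\rho_\tau*g_\delta+\delta},\qquad f_\delta(\omega)=q_\tau(X(\omega)),
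\]
where the convolutions are taken in $H_\tau$. Then $|q_\tau|\leq1$ and
\[
\rho^\varphi_\tau-q_\tau\rho_\tau=(\rho^\varphi_\tau-\rho^\varphi_\tau*g_\delta)+q_\tau(\rho_\tau*g_\delta-\rho_\tau)+q_\tau\delta .
\]
Therefore
\[
\|f-f_\delta\|_1=\int\|\rho^\varphi_\tau-q_\tau\rho_\tau\|_1\,d\mu\lesssim\delta^\gamma\big(D(\varphi)+D(1)\big)+\delta .
\]
On the other hand,
\[
(\rho^\varphi_\tau*g_\delta)(X(\omega))=\int g_\delta\big(P_\tau(\Pi_a\omega^+-\Pi_a\jj)\big)\varphi(\jj)\,d\mu(\jj).
\]
So $f_\delta$ is a Lipschitz function of $P_\tau$ and $\Pi_a\omega^+$, with constant $\lesssim\delta^{-d-2}$. Both of these are H\"older continuous in $\omega$, and hence $e_j(f_\delta)\lesssim\delta^{-d-2}e^{-c_2j}$ for $j\geq1$ and some $c_2>0$. Taking $\delta=e^{-c_2j/(2d+4)}$ shows that $[f]_{c_3}\lesssim(n+1)N^{|u|}$ for some $c_3>0$. Combine this with (\ref{small}) using (\ref{interp}).
\end{proof}

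\subsection{A Lyapunov function}

The next lemma is the heart of the proof. It dominates any sufficiently small function by one which contracts on average, in the manner of the drift functions used by Eskin and Margulis \cite{em}. The difficulty is that the error terms in Lemma \ref{mixing} create new bad events, and these must be anticipated as well. We include them from the start. Put $\theta=1/100$.

\begin{lma} \label{lyapunov}
For each $\kappa\in(0,\kappa_0]$ there are $\delta_0>0$ and $L_0$ with the following property. If $L\geq L_0$, $f\geq0$ and $[f]_\kappa\leq\delta_0$, then there is a $\G$-measurable function $W$ with
\[
W\geq\E(f\,|\,\G),\qquad\int W\,d\mu\leq\theta,\qquad\E(W\circ\sigma^L\,|\,\G)\leq\theta W+\theta .
\]
\end{lma}

\begin{proof}
For $r\geq0$ write $\mathcal P_rh=\E(h\circ\sigma^{rL}\,|\,\G)$. Since $\G\subseteq\G_L$, we have $\mathcal P_1\mathcal P_r=\mathcal P_{r+1}$. For $n\geq j\geq1$ define the $\G$-measurable function
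\[
R_{j,n}=N^{2j}\sum_{u\in\J^{2j}}\big|\E(\varphi_{u,n-j}\,|\,\G)\big| .
\]
By Lemma \ref{mixing}, $[R_{j,n}]_\kappa\leq C_1^je^{-\kappa n}$ for some constant $C_1$. If $h\geq0$ is $\B_j$-measurable and $\int h\,d\mu\leq1$, then $h\leq N^{2j}$. Expanding $h$ in indicator functions of cylinders gives
\begin{equation} \label{forget}
\E(h\circ\sigma^n\,|\,\G)\leq\int h\,d\mu+R_{j,n}.
\end{equation}

Fix $K\geq1$ with $C_1e^{-\kappa K/4}\leq1/2$, and assume that $L$ is so large that $\theta^{-K/L}\leq e^{\kappa/2}$. Put $r_j=\lceil Kj/L\rceil$ and $n_j=r_jL$. Then
\[
n_j\geq\max\{Kj,L\},\qquad\theta^{-r_j}\leq e^{\kappa n_j/2},\qquad\theta^{-r_j}\leq\theta^{-1}e^{\kappa j/2}.
\]
Define
\[
R=\sum_{j\geq1}\theta^{-r_j}R_{j,n_j}.
\]
Then $[R]_\kappa\leq\sum_jC_1^je^{-\kappa n_j/2}\leq e^{-\kappa L/4}$, so $[f+R]_\kappa\leq\delta_1:=\delta_0+e^{-\kappa L/4}$. Choose $\B_j$-measurable functions $g_j$ with $\|f+R-g_j\|_1\leq2\delta_1e^{-\kappa j}$, taking $g_0=0$. Put $h_j=|g_j-g_{j-1}|$. Then $h_j$ is $\B_j$-measurable and
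\[
f+R\leq\sum_{j\geq1}h_j,\qquad\int h_j\,d\mu\leq4e^\kappa\delta_1e^{-\kappa j}.
\]
If $\delta_0$ is small and $L_0$ is large, it follows that
\[
b:=\sum_{j\geq1}\theta^{-r_j}\int h_j\,d\mu\leq\theta .
\]
Now set
\[
W=\sum_{j\geq1}\ \sum_{r=0}^{r_j-1}\theta^{-r}\mathcal P_rh_j .
\]
We have $\int W\,d\mu\leq b$ and $W\geq\sum_j\mathcal P_0h_j\geq\E(f\,|\,\G)+R$. Finally, by (\ref{forget}),
\[
\theta^{-1}\mathcal P_1W=W-\sum_j\mathcal P_0h_j+\sum_j\theta^{-r_j}\mathcal P_{r_j}h_j\leq W-R+(b+R)\leq W+1 .\qedhere
\]
\end{proof}

\subsection{The bad events}

A step will add $L$ letters. We wish to avoid three things: that the new word is too likely, that it has too many neighbours, and that the horizontal position is too concentrated.

\emph{Heavy words.} Put $\beta=(t-k)\chi-(d+3)\eps$ and
\[
f_1=\sum_{v\in\J^L}1_{[v]}\min\big\{1,\ e^{\beta L}\,\E(1_{[v]}\,|\,\G)\big\}.
\]
Write $\rho^v_\tau$ for $\rho^\varphi_\tau$ with $\varphi=1_{[v]}$. By (\ref{quotient}), it is $N^{-L}$ times an affine image of $\rho_{\tau v}$, with Jacobian $\gtrsim e^{-(\Lambda+d\eps)L}$. Hence
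\[
\int\sum_v\|\rho^v_\tau\|_2^2\,d\mu\lesssim N^{-L}e^{(\Lambda+d\eps)L}D(1)^2 .
\]
Separating the region where $\rho_\tau<e^{-\eps L}$ from its complement, and using (S3), we obtain
\[
\|f_1\|_1\lesssim e^{-\eps L}+e^{(\beta+\eps)L}\int\sum_v\|\rho^v_\tau\|_2^2\,d\mu\lesssim e^{-\eps L}.
\]
Also $[f_1]_{\kappa_0}\leq e^{C_2L}$ for some constant $C_2$. Here we use Lemma \ref{mixing} with $n=0$ to bound $e_j(f_1)$ for $j\geq L$, and the bound $f_1\leq1$ for $j<L$.

\emph{Crowded words.} Fix an integer $C_3$ so large that, for large $L$, we have $m_L(\omega)\leq m'_L(\omega')$ whenever $\omega$ and $\omega'$ lie in the same atom of $\B_{C_3L}$. Let $f_2$ be the indicator function of the union of those atoms which meet $\{m_L>e^{(2d+2)\eps L}\}$. By (\ref{typical2}), $\|f_2\|_1\lesssim e^{-\eps L}$, and clearly $[f_2]_{\kappa_0}\leq e^{\kappa_0C_3L}$.

Put $f=f_1+f_2$. By (\ref{interp}), there is $\kappa\in(0,\kappa_0]$ such that $[f]_\kappa\to0$ as $L\to\infty$. So for every large $L$, Lemma \ref{lyapunov} provides a function $W$.

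\emph{Concentrated positions.} Choose orthonormal coordinates in $H_\tau$, measurably in $\tau$. Write $w_n=\omega_1\cdots\omega_{nL}$. Let $Q_n$ be the dyadic cube in $H_\tau$ which contains $X$ and has side length in $(r(w_n)/2,r(w_n)]$. Let $\F_n$ be the $\sigma$-algebra generated by $\tau$, $w_n$ and $Q_n$. Then $\F_n$ increases with $n$, and $\F_n\subseteq\G_{nL}$.

Given $\tau$ and $w_n=w$, the point $X$ has a density $\rho_{\tau,w}$, which is the image of $\rho_{\tau w}$ under $P_\tau S_w$. Let $\overline\rho_{\tau,w}$ be obtained by averaging it over the dyadic cubes of the above size, and define the event
\[
Z_n=\big\{\rho_{\tau,w_n}(X)>2\,\overline\rho_{\tau,w_n}(X)\big\}\in\G_{nL}.
\]
Given $\tau$ and $w$, this event has probability at most $2\|\rho_{\tau,w}-\overline\rho_{\tau,w}\|_1$. The cubes pull back to a tiling of $H_{\tau w}$ by translates of a parallelepiped of diameter $\delta\lesssim\alpha_{k+1}(A_w)/\alpha_k(A_w)$. Therefore
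\[
\|\rho_{\tau,w}-\overline\rho_{\tau,w}\|_1\leq2^k\sup_{|z|\leq\delta}\|\rho_{\tau w}-\rho_{\tau w}(\cdot+z)\|_1\lesssim\delta^\gamma D_{\tau w}(1).
\]
By $k$-domination, there is $c_4>0$ such that
\begin{equation} \label{Zn}
\mu(Z_n)\lesssim e^{-c_4nL}.
\end{equation}
If $k=0$, then $Z_n$ is empty.

\subsection{Proof of Proposition \ref{key}}

Take $L$ large, so that in particular $e^{c_4L}>2/\theta$, and define
\[
Y_n=\E(W\circ\sigma^{nL}\,|\,\F_n)+\sum_{m\geq n}\theta^{n-m}\mu(Z_m\,|\,\F_n).
\]
By Lemma \ref{lyapunov},
\begin{equation} \label{drift}
\E(Y_{n+1}\,|\,\F_n)\leq\theta Y_n+\theta,\qquad\mu\big(Z_n\cup\{f\circ\sigma^{nL}\geq1\}\,\big|\,\F_n\big)\leq Y_n .
\end{equation}
By (\ref{Zn}), we have $\int Y_n\,d\mu<1/10$ for large $n$.

Fix a typical past $\tau$ and condition on it from now on. A \emph{state} of level $n$ is an event $\Delta=\{w_n=w,\ Q_n=Q\}$ of positive probability, and we write $r(\Delta)=r(w)$. A state is \emph{safe} if $Y_n\leq1/10$ on it. We may choose $\tau$ so that (\ref{drift}) holds on every state and at least one safe state exists. To each state attach the non-empty compact set
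\[
K_\Delta=\{y\in S_w(F_a):P_\tau y\in\overline Q\}.
\]
It contains $\Pi_a\omega^+$ for every $\omega\in\Delta$, and these sets are nested in the same way as the states. By (\ref{graph}) and (S1), $\diam K_\Delta\lesssim r(\Delta)$.

Let $\Delta$ be a safe state of level $n$. Let $\Delta^\circ$ be the set of $\omega\in\Delta\setminus Z_n$ which lie in a safe state of level $n+1$ and satisfy $f(\sigma^{nL}\omega)<1$. By (\ref{drift}) and Markov's inequality,
\begin{equation} \label{half}
\mu(\Delta^\circ\,|\,\Delta)\geq1/2 .
\end{equation}

\begin{lma} \label{spread}
There is $c_5>0$ such that every ball $B$ of radius $c_5r(\Delta)e^{-\chi L}$ satisfies
\[
\mu\big(\{\omega\in\Delta^\circ:\Pi_a\omega^+\in B\}\,\big|\,\Delta\big)\lesssim e^{-(t\chi-(3d+5)\eps)L}.
\]
\end{lma}

\begin{proof}
Call the set in question $\Omega$, and fix $\omega\in\Omega$. By (\ref{quotient}) we have $|A_wz|\gtrsim r(w)|P^l_{\tau w}z|$. So if $c_5$ is small, then for every $\omega'\in\Omega$ the word $\omega'_{nL+1}\cdots\omega'_{(n+1)L}$ is one of those counted by $m_L(\sigma^{nL}\omega)$. Since $f_2(\sigma^{nL}\omega)=0$, there are at most $e^{(2d+2)\eps L}$ of these words. Since $f_1\circ\sigma^{nL}<1$ on $\Omega$, the word which occurs has probability less than $e^{-\beta L}$ given $\G_{nL}$. Therefore
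\[
\mu(\Omega\,|\,\G_{nL})\leq e^{((2d+2)\eps-\beta)L}.
\]
Moreover, $\Omega$ lies in the event $\{X\in P_\tau B\}\setminus Z_n$, which belongs to $\G_{nL}$. Outside $Z_n$, the density of $X$ given $\Delta$ is at most $2/|Q|$. So this event has probability at most $2|P_\tau B|/|Q|\lesssim e^{-k\chi L}$ given $\Delta$. Multiplying the two bounds gives the result.
\end{proof}

By (S1) and (S2), there are constants $c_6,C_4>0$ such that every state $\Delta'\subseteq\Delta$ of level $n+1$ satisfies
\[
r_*r(\Delta)\leq r(\Delta')\leq r(\Delta)/2,\qquad\diam K_{\Delta'}\leq\delta(\Delta),
\]
where
\[
r_*=c_6e^{-(\chi+\eps)L},\qquad\delta(\Delta)=C_4e^{-(\chi-\eps)L}r(\Delta).
\]
A ball of radius $3\delta(\Delta)$ is covered by $\lesssim e^{d\eps L}$ of the balls in Lemma \ref{spread}. By (\ref{half}), a maximal $3\delta(\Delta)$-separated subset of $\{\Pi_a\omega^+:\omega\in\Delta^\circ\}$ therefore has $\gtrsim e^{(t\chi-(4d+5)\eps)L}$ points. By (\ref{t0}), we can fix $L$ so large that this number is at least $r_*^{-t_0}$. We conclude:
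\begin{quote}
Every safe state $\Delta$ contains at least $r_*^{-t_0}$ safe states $\Delta'$ of the next level whose sets $K_{\Delta'}$ are at mutual distance at least $\delta(\Delta)$.
\end{quote}

It remains to prune this tree. Start from one safe state and give it mass $\nu(\Delta)=r(\Delta)^{t_0}$. If a state has mass $\nu(\Delta)\leq r(\Delta)^{t_0}$, keep
\[
m=\big\lceil\nu(\Delta)\big/(r_*r(\Delta))^{t_0}\big\rceil
\]
of the above states $\Delta'$, and divide the mass equally among them. Then $\nu(\Delta')\leq r(\Delta')^{t_0}$. If $m=1$, the ratio $\nu/r^{t_0}$ increases on passing to $\Delta'$. If $m\geq2$, then $\nu(\Delta')\geq(r_*r(\Delta))^{t_0}/2$. By induction, every state that is kept satisfies
\[
\tfrac12r_*^{t_0}\leq\nu(\Delta)/r(\Delta)^{t_0}\leq1 .
\]
Let $E\subseteq F_a$ be the limit set of the corresponding sets $K_\Delta$, and regard $\nu$ as a measure on $E$. With constants which may now depend on $L$, the set $E\cap K_\Delta$ has diameter $\lesssim r(\Delta)$ and distance $\gtrsim r(\Delta)$ from the rest of $E$. Successive values of $r(\Delta)$ are comparable. Hence $\nu(B(x,r))\asymp r^{t_0}$ for $x\in E$ and $r\leq1$, so $E$ is Ahlfors $t_0$-regular. The same is true of each $E\cap K_\Delta$.

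Finally, suppose that $k=0$ and $l=1$. Let $x,y\in E$ be distinct, and let $w$ be the word of their last common state. Then $x-y=A_wz$ with $z$ bounded, and $|x-y|\gtrsim\|A_w\|$. By Section \ref{splitting}, the angle between $x-y$ and $E_1(w\jj)$ is $\lesssim\alpha_2(A_w)/\alpha_1(A_w)$ for any $\jj$. Let $\ii$ be the sequence given by one branch of the tree, and replace $E$ by $E\cap K_\Delta$ with $\Delta$ far along that branch. Domination and the continuity of $E_1$ give the last assertion of the proposition. \hfill\qed

\section{Proofs concerning the lower dimension} \label{prooflower}

\subsection{Proof of Theorem \ref{lower}: lower bounds}

Let $t_0<t<\min\{1,s\}$. There is a dominated subsystem $\J_0$ with affinity dimension greater than $t$. In case (1) we take $\J_0=\I$. In case (2) we use \cite[Theorem 1.4]{ms}. This says in particular that a proximal, strongly irreducible tuple with $0<s<d$ has dominated subsystems whose uniform Bernoulli measures have Lyapunov dimension arbitrarily close to $s$. The Lyapunov dimension is at most the affinity dimension of the subsystem.

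Apply Lemma \ref{subsystem}(2) and Proposition \ref{key}. For almost every $a$ we obtain a unit vector $e\in E_1(\ii)$ and Ahlfors $t_0$-regular sets $E\subseteq F_a$ whose chords are as close in direction to $e$ as we wish.

There are $c>0$ and a finite set of words with the following property: for every $w\in\I^*$, one of these words $u$ satisfies $|A_wA_ue|\geq c\|A_w\|$. In case (1) the empty word suffices, by Section \ref{splitting}. In case (2), irreducibility lets us choose the words so that the vectors $A_ue$ form a basis. If the chords of $E$ are close enough in direction to $e$, it follows that
\[
|S_{wu}(x)-S_{wu}(y)|\asymp\|A_w\|\,|x-y|\qquad(x,y\in E).
\]
Every ball $B(x,R)$ with $x\in F_a$ and $R\leq1$ contains a set $S_w(F_a)$ with $\|A_w\|\asymp R$. It therefore contains the corresponding set $S_{wu}(E)$, and so $N_r(B(x,R)\cap F_a)\gtrsim(R/r)^{t_0}$. Letting $t_0$ increase to $\min\{1,s\}$ along a sequence proves both lower bounds. \hfill\qed

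\subsection{Proof of Theorem \ref{lower}: upper bound}

Since $\dL F_a\leq\dH F_a\leq s$ for all $a$, it remains to show that $\dL F_a\leq1$ almost surely when $\A$ is dominated. As in \cite{bky}, we look for a thin part of the set near an extreme point. The new difficulty is that many overlapping cylinders might compete at such a point. We show that almost surely they do not. The statement resembles the generic periodicity of piecewise contractions \cite{npr}, and the counting is in the spirit of the simultaneous transversality method of \cite{bss}.

Given $\omega\in\I^\Z$ with past $\tau$, and a unit vector $e\perp V_1(\tau)$, define unit vectors $e_n$, $n\in\Z$, by
\[
e_0=e,\qquad e_n=A_{\omega_n}^*e_{n-1}/|A_{\omega_n}^*e_{n-1}| .
\]
Call $(\omega,e)$ \emph{extremal} for $a$ if, for every $n\in\Z$, the point $\Pi_a((\sigma^n\omega)^+)$ maximises $\langle e_n,\cdot\rangle$ on $F_a$. This is a closed condition on $(a,\omega,e)$, and it is invariant under $(\omega,e)\mapsto(\sigma\omega,e_1)$. If the condition holds at one time $n$, then it holds at all later times. So extremal pairs exist, as limits of forward shifts. Moreover, replacing the future of an extremal pair by any other coding of a maximiser of $\langle e,\cdot\rangle$ gives an extremal pair.

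Let $\W_n(a)$ be the set of words of length $n$ which occur in extremal pairs, and let
\[
h(a)=\lim_n\tfrac1n\log\#\W_n(a)=\inf_n\tfrac1n\log\#\W_n(a).
\]
For each $p$ and $a_0$, compactness gives $\W_p(a)\subseteq\W_p(a_0)$ for all $a$ near $a_0$. So if $H>h(a_0)$, there is a ball $U$ about $a_0$ such that the sets $\W_n=\bigcup_{a\in U}\W_n(a)$ satisfy
\begin{equation} \label{count}
\#\W_n\lesssim e^{Hn}.
\end{equation}

By H\"older continuity, there are $\vartheta<1$ and unit vectors $e_w$, each orthogonal to some $V_1(\tau)$, with the following property. If a past ends with $w$, then its two unit normals are within a constant times $\vartheta^{|w|}$ of $\pm e_w$. Choose $\eta\in(0,1)$ so small that, with $m=\lfloor\eta n\rfloor$, we have $\vartheta^n\leq2^{-m}\|A_u\|$ whenever $|u|\leq m$. Fix $\jj\in\I^\N$ and a large constant $C$. Call $(w,v,v')\in\W_n\times\W_m\times\W_m$ a \emph{tie} for $a$ if
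\[
|\langle e_w,\Pi_a(v\jj)-\Pi_a(v'\jj)\rangle|\leq C\big(\vartheta^n+\|A_v\|+\|A_{v'}\|\big).
\]
Suppose that two extremal pairs have pasts ending with $w$, futures beginning with $v$ and $v'$, and vectors close to the same one of $\pm e_w$. Both futures then nearly maximise the same functional, so $(w,v,v')$ is a tie. If $v$ and $v'$ agree in exactly $i$ initial places, then (\ref{trans1}) and (\ref{quotient}) give
\begin{equation} \label{tie}
\big|\{a\in U:(w,v,v')\text{ is a tie}\}\big|\lesssim2^{-(m-i)}.
\end{equation}

\begin{lma} \label{entropy}
For almost every $a$ we have $h(a)=0$.
\end{lma}

\begin{proof}
Suppose that $h\geq h_0$ on a set of positive measure, where $0<h_0<\log2$. Choose $\delta>0$ with $8\delta<\eta h_0$. There is a set $Z$ of positive measure on which $h\geq h_0$ and $h$ varies by less than $\delta$. Let $a_0\in Z$ be a density point, put $H=h(a_0)+\delta$, and take $U$ as in (\ref{count}).

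Let $T_n(a)$ be the number of ties. By (\ref{count}) and (\ref{tie}),
\[
\int_UT_n(a)\,da\lesssim\sum_{i=0}^me^{H(n+2m-i)}2^{-(m-i)}\leq(m+1)\,e^{H(n+2m)-h_0m}.
\]
Now let $a\in Z\cap U$. For each word $wv\in\W_{n+m}(a)$, choose an extremal pair whose past ends with $w$ and whose future begins with $v$. Sort these words into at most $2\#\W_n$ classes, according to $w$ and the choice of sign in $\pm e_w$. Any two words in the same class give a tie. So by the Cauchy--Schwarz inequality,
\[
T_n(a)\geq\frac{(\#\W_{n+m}(a))^2}{2\#\W_n}\gtrsim e^{2(H-2\delta)(n+m)-Hn}\geq e^{H(n+2m)-8\delta n}.
\]
Since $Z\cap U$ has positive measure, these two estimates are incompatible for large $n$.
\end{proof}

\begin{lma} \label{notie}
For almost every $a$ there is $c>0$ such that every extremal pair satisfies
\[
\langle e,\Pi_a\omega^+-y\rangle\geq c\qquad\text{for all }y\in S_i(F_a),\ i\neq\omega_1 .
\]
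\end{lma}

\begin{proof}
Fix $H>0$ with $3H<\eta\log2$. By Lemma \ref{entropy}, countably many balls $U$ satisfying (\ref{count}) cover almost all translations. Suppose that $a\in U$ and that the inner product vanishes for some extremal pair and some such $y$. Then there are two extremal pairs with the same past and the same vector, whose futures begin with different letters. So for every $n$ there is a tie in which $v$ and $v'$ have different first letters. By (\ref{count}) and (\ref{tie}), the set of such $a$ has measure $\lesssim e^{H(n+2m)}2^{-m}$, which tends to zero. Thus, for almost every $a$, the inner product is always positive. Compactness gives the constant $c$.
\end{proof}

Fix $a$ as in Lemma \ref{notie} and an extremal pair $(\omega,e)$. Put $x=\Pi_a\omega^+$ and $u_n=\omega_1\cdots\omega_n$. If $y\in F_a$ has a coding which agrees with $\omega^+$ in exactly $j$ initial places, then Lemma \ref{notie}, applied at time $j$, gives
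\[
|x-y|\geq\langle e,x-y\rangle\geq c\,|A_{u_j}^*e|\gtrsim\|A_{u_j}\| .
\]
Hence, for some $c'>0$ and all $n$,
\[
F_a\cap B\big(x,c'\|A_{u_n}\|\big)\subseteq S_{u_n}(F_a).
\]
Put $R=c'\alpha_1(A_{u_n})$ and $r=\alpha_2(A_{u_n})$. The set on the right is covered by $\lesssim R/r$ balls of radius $r$, and $R/r\to\infty$ by domination. Therefore $\dL F_a\leq1$. \hfill\qed

\end{document}
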